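\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Kg}{K^{\mathrm{geom}}}
\newcommand{\pt}{\mathrm{pt}}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Index}{Index}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title{Geometric and Analytic K-Homology, One Cell at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Baum, Higson and Schick showed that the geometric and analytic
$K$-homology groups of a finite $CW$-pair coincide. We deduce their
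theorem from a single surgery, which pushes a cycle off a cell when an
index vanishes. No auxiliary homology theory and no duality theorem is
needed.
\end{abstract}

\section{Introduction}

The homology theory dual to $K$-theory has two well-known concrete models.
Kasparov's \cite{Kas} is built from Fredholm modules, and that of Baum and
Douglas \cite{BD} from $\Spin^c$-manifolds carrying vector bundles. Dirac
operators give a map $\mu$ from the second to the first, and Baum, Higson
and Schick \cite{BHS} proved that $\mu$ is an isomorphism for every finite
$CW$-pair. The obstacle to a quick proof is that the geometric groups do
not visibly have exact sequences, so the five lemma is not available.

Three ways around this obstacle are in the literature. In \cite{BHS} a
third homology theory is made from framed bordism and a classifying space
for $K$-theory, and its coefficients are computed by stable homotopy
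theory. Jakob \cite{Jak} and Raven \cite{Rav} prove exactness, after
analyzing the equivalence relation on cycles in terms of normal bordism.
Baum, Oyono-Oyono, Schick and Walter \cite{BOSW} present the pair as a
retract of a manifold and invert $\mu$ by means of Gysin maps and
Kasparov's Poincar\'e duality theorem; Emerson and Meyer \cite{EM} also
argue by duality.

The proof in this note uses none of these devices, nor the Thom
isomorphism. Apart from the formal properties of Kasparov's groups and of
Dirac operators, its one substantial input is the value of the group
$K^0(S^n)$. We show that a cycle can be pushed off a cell whenever its
analytic class vanishes on that cell. Removing the cells of $X\setminus Y$
then proves that $\mu$ is injective for $(X,Y)$. Removing the extra cells of
the cone on $X$ proves that it is surjective. In particular we never need
to describe the cycles that are equivalent to zero.

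Several of the ingredients are borrowed. Modification by a normal bundle
occurs in all the proofs above, and surgery along the inverse image of a
point is classical in bordism theory. The closest precedent for
Section~\ref{ext-sec} is the computation of the geometric $K$-homology of a
point by Baum and van Erp \cite{BvE}, from which we take the bordism between
a tube and a sphere. The verification that $\mu$ is well defined is
essentially that of \cite{BHS}, and is included to keep the account
self-contained. What appears to be new is the reduction of the whole
theorem to the removal of one cell, and the use of the cone to get
surjectivity from the same step as injectivity. The proof proper occupies
Sections~\ref{outline-sec} to~\ref{proof-sec}.

\section{Review of Analytic K-Homology}

We begin with the textbook results that will be quoted. For a second
countable, locally compact space $U$, let $K_p(U)$ be Kasparov's group of
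$p$-multigraded Fredholm modules over $C_0(U)$, modulo operator homotopy
and degenerate modules. We use formal periodicity to read $p$ modulo $2$.
For a compact metrizable pair, $K_p(X,Y)$ means $K_p(X\setminus Y)$.

\begin{theorem}[{\cite[Chapters 8 and 9]{HR}}]
\label{kasp-thm}
The groups $K_p(U)$ are functorial for the $*$-homomorphisms given by proper
maps, by maps of compact pairs, and by restriction to open sets, and they
are homotopy invariant. A closed subset $C\subseteq U$ determines a natural
long exact sequence
\[
\cdots\to K_p(C)\to K_p(U)\to K_p(U\setminus C)
\xrightarrow{\ \partial\ }K_{p-1}(C)\to\cdots .
\]
Moreover $K_*(U\times[0,\infty))=0$ and $K_1(\pt)=0$, and the Fredholm index
identifies $K_0(\pt)$ with $\Z$. \qed
\end{theorem}

\begin{theorem}[{\cite[Chapters 10 and 11]{HR}}]
\label{dirac-thm}
Let $M$ be an $n$-dimensional $\Spin^c$-manifold without boundary and let
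$E$ be a Hermitian vector bundle on $M$. The Dirac operator twisted by $E$
determines a class $\langle M,E\rangle\in K_n(M)$, for which the following
hold.
\begin{enumerate}[\rm (i)]
\item It is additive in $E$, is unchanged by concordance of
$\Spin^c$-structures, and changes sign when the $\Spin^c$-structure is
reversed.
\item Its restriction to an open set $U\subseteq M$ is $\langle U,E\rangle$.
\item If $M$ is the interior of a $\Spin^c$-manifold $\overline M$, not
necessarily compact, and $E$ is defined on $\overline M$, then
$\partial\langle M,E\rangle=\langle\partial\overline M,E\rangle$.
\item If $M$ is closed, with spinor bundle $S_M$, then $\langle M,E\rangle$
is represented by $D(1+D^2)^{-1/2}$ acting on $L^2(S_M\otimes E)$. Here $D$
is any odd, symmetric, first order operator that commutes with the
multigrading and has Clifford multiplication as its symbol. Using reduced
spinors for an even-rank summand of $TM$ gives the same class, up to formal
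periodicity. \qed
\end{enumerate}
\end{theorem}

We omit restrictions of bundles, and their pullbacks to products, from the
notation. For $M$ compact with interior $M^\circ$ and $\xi\in K^0(M)$,
additivity gives a class
$\langle M,\xi\rangle\in K_*(M^\circ)=K_*(M,\partial M)$. If $M$ is closed,
its image in $K_*(\pt)=\Z$ is written $\Index(M,\xi)$. Let $B^k$ be the
closed unit ball in $\R^k$.

\begin{lemma}
\label{disk-lemma}
There is an isomorphism $K_p(B^k,S^{k-1})\cong K_{p-k}(\pt)$ that takes
$\pr_*\langle Q\times B^k,\zeta\rangle$ to $\pm\Index(Q,\zeta)$, for every
closed $\Spin^c$-manifold $Q$ of constant dimension and every
$\zeta\in K^0(Q)$. In particular $\langle B^k,1\rangle$ generates
$K_*(B^k,S^{k-1})$.
\end{lemma}

\begin{proof}
Regard the open ball as the interior of $\R^{k-1}\times[0,\infty)$. The
boundary map $K_p(\R^k)\to K_{p-1}(\R^{k-1})$ is an isomorphism by
Theorem~\ref{kasp-thm}. By Theorem~\ref{dirac-thm}(iii) it takes
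$\pr_*\langle Q\times\R^k,\zeta\rangle$ to
$\pm\pr_*\langle Q\times\R^{k-1},\zeta\rangle$. Apply this $k$ times.
\end{proof}

From $K$-theory \cite[Chapter 2]{At} we need two elementary facts about
finite complexes. A class on $X$ that vanishes on a subcomplex $A$ is pulled
back from $X/A$. Classes on two subcomplexes that agree on the intersection
can be glued, that is, they are the restrictions of a class on the union.
We also need Bott periodicity, in the following form.

\begin{theorem}
\label{bott-thm}
The group $K^0(S^n)/\Z\cdot1$ is infinite cyclic if $n$ is even, and zero if
$n$ is odd. \qed
\end{theorem}

\section{Review of Geometric K-Homology}

The definitions in this section are those of \cite{BD} and \cite{BHS}.
Corners are rounded whenever they arise, and $\Spin^c$-points carry signs.

\begin{definition}
A \emph{$K$-cycle} $(M,E,\phi)$ for $(X,Y)$ is a compact $\Spin^c$-manifold
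$M$, a Hermitian vector bundle $E$ on $M$, and a continuous map
$\phi\colon(M,\partial M)\to(X,Y)$. The dimension of $M$ may vary from one
component to another.
\end{definition}

Let $W$ be a $\Spin^c$-vector bundle of even rank over $M$, and let
$\mathbf 1$ be the trivial real line bundle. The disk bundle of
$W\oplus\mathbf 1$ gets a $\Spin^c$-structure from
$(W\oplus\mathbf 1)\oplus TM$. The sphere bundle $\pi\colon Z\to M$ is given
the boundary structure. Denote by $\beta$ the dual of the even part of the
reduced spinor bundle of the vertical tangent bundle of $Z$.

\begin{definition}
\label{geom-def}
The abelian group $\Kg_*(X,Y)$ consists of the isomorphism classes of
$K$-cycles, added by disjoint union, subject to three relations.
\begin{enumerate}[\rm (i)]
\item \emph{Direct sum:}
$[M,E_1\oplus E_2,\phi]=[M,E_1,\phi]+[M,E_2,\phi]$.
\item \emph{Bordism:} let $L$ be a compact $\Spin^c$-manifold with a bundle
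$E$ and a map $\Phi\colon L\to X$. If $M_0$ and $M_1$ are disjoint compact
submanifolds of codimension zero in $\partial L$, possibly empty, and $\Phi$
maps the rest of $\partial L$ into $Y$, then
$[M_0,E,\Phi]=[-M_1,E,\Phi]$. Here $-M_1$ has the opposite
$\Spin^c$-structure.
\item \emph{Modification:}
$[M,E,\phi]=[Z,\beta\otimes\pi^*E,\phi\pi]$.
\end{enumerate}
It is graded by the parity of $\dim M$.
\end{definition}

By (i), the class $[M,\xi,\phi]$ makes sense for $\xi\in K^0(M)$, and (ii)
and (iii) hold for such classes. The bordism $M\times[0,1]$ shows that
$[M,\xi,\phi]$ depends only on the homotopy class of $\phi$ as a map of
pairs, and also that $\Kg_*(Y,Y)=0$. The disk bundle of $W\oplus\mathbf 1$ is
a bordism showing that
\begin{equation}
\label{pullback-eqn}
[Z,\pi^*\theta,\phi\pi]=0\qquad\text{for every }\theta\in K^0(M).
\end{equation}

\section{The Comparison Map and the Main Theorem}

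\begin{proposition}
\label{mu-prop}
The formula $\mu[M,\xi,\phi]=\phi_*\langle M,\xi\rangle$ defines a natural
homomorphism $\mu\colon\Kg_p(X,Y)\to K_p(X,Y)$ on compact metrizable pairs,
and $\partial\mu[M,\xi,\phi]=\mu[\partial M,\xi,\phi]$.
\end{proposition}

\begin{proof}
Naturality, the boundary formula and relation (i) are immediate from
Theorem~\ref{dirac-thm}. For (ii), put $M=M_0\cup M_1$. The class
$\langle M,E\rangle$ is the boundary of $\langle L,E\rangle$ in the exact
sequence of $M^\circ\subseteq L^\circ\cup M^\circ$. It therefore vanishes in
$K_*(L^\circ\cup M^\circ)=K_*(L,\partial L\setminus M^\circ)$, and
$(\Phi|_M)_*$ factors through this group.

For (iii) we must show that
$\pi_*\langle Z,\beta\otimes\pi^*E\rangle=\langle M,E\rangle$. All the data
extend to the double of $M$, so by Theorem~\ref{dirac-thm}(ii) we may take
$M$ closed and connected. Let $W$ have rank $2r$, and put
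$G=\Spin^c(2r)$.

Let $\Sigma$ be the reduced spinor bundle of $S^{2r}$, with grading operator
$\gamma$. The Dirac operator on $\Sigma\otimes\Sigma^*=\End(\Sigma)$ is
$d+d^*$ when endomorphisms are identified with forms
\cite[Section II.5]{LM}. So its kernel is spanned by $1$ and $\gamma$, the
latter being a multiple of the volume form. Let $D_0$ be its restriction to
the parallel subbundle $\Sigma\otimes\Sigma_+^*=\{u:u\gamma=u\}$, and let
$H_0$ be the $L^2$-space of this subbundle. Then $D_0$ is $G$-equivariant,
and its kernel is spanned by the even, $G$-invariant section $1+\gamma$.

Choose a connection on the principal $G$-bundle $R$ of $W$. Since
$Z=R\times_GS^{2r}$, the class $\langle Z,\beta\otimes\pi^*E\rangle$ is
given by the operator
\[
D=D_0\otimes1+\gamma\otimes D_M\quad\text{on}\quad
L^2\bigl(M,(R\times_GH_0)\otimes S_M\otimes E\bigr),
\]
where $D_M$ is the Dirac operator of $M$ twisted by $E$ and $R\times_GH_0$.
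A $G$-equivariant operator on $H_0$ acts on this space and commutes with
$D_M$, with $C(M)$ and with the multigrading. Hence the decomposition
$H_0=\ker D_0\oplus(\ker D_0)^\perp$ splits our Fredholm module over $C(M)$
into two. The first summand represents $\langle M,E\rangle$. On the second,
$J=i\gamma\sign(D_0)$ is an odd, self-adjoint involution that anticommutes
with $D$. So $\cos t\cdot D(1+D^2)^{-1/2}+\sin t\cdot J$, for
$0\le t\le\pi/2$, is an operator homotopy to a degenerate module.
\end{proof}

\begin{theorem}
\label{main-theorem}
For every finite $CW$-pair $(X,Y)$ and for $p=0,1$, the map
$\mu\colon\Kg_p(X,Y)\to K_p(X,Y)$ is an isomorphism.
\end{theorem}

\section{Outline of the Proof}
\label{outline-sec}

Let $CX$ be the cone on $X$. It is a contractible finite complex containing
$X$ as a subcomplex. We shall prove two statements.
\begin{enumerate}[\rm (a)]
\item Let $Y\subseteq A\subseteq X$ be a finite complex and two subcomplexes,
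and let $i\colon(A,Y)\to(X,Y)$ be the inclusion. Suppose that
$x\in\Kg_p(X,Y)$ and $a\in K_p(A,Y)$ satisfy $\mu(x)=i_*a$. Then there is
$y\in\Kg_p(A,Y)$ with $i_*y=x$ and $\mu(y)=a$.
\item For every finite $CW$-pair $(X,Y)$, the map $\mu$ is surjective for
$(CX,Y)$.
\end{enumerate}

These imply the theorem. If $\mu(x)=0$, then (a) with $A=Y$ shows that $x$
comes from $\Kg_p(Y,Y)=0$. So $\mu$ is injective. Applied to
$Y\subseteq X\subseteq CX$, statement (a) shows that
\begin{equation}
\label{cone-eqn}
\text{if $\mu$ is surjective for $(CX,Y)$, then it is surjective for
$(X,Y)$.}
\end{equation}
So (b) gives surjectivity.

\section{Extension of Classes of Index Zero}
\label{ext-sec}

\begin{lemma}
\label{sphere-lemma}
If $n\ge1$, then a class in $K^0(S^n)$ of index zero is a multiple of $1$.
\end{lemma}

\begin{proof}
By Theorem~\ref{bott-thm} we may assume that $n$ is even. Since $S^n$
bounds, the index vanishes on $1$, and so defines a homomorphism from
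$K^0(S^n)/\Z\cdot1\cong\Z$ to $\Z$. The modification of a point by $\R^n$ is
$(S^n,\beta)$, which therefore has index one. So the homomorphism is
nonzero, and hence injective.
\end{proof}

Let $P$ be a closed submanifold of $\R^n$, where $n\ge1$, and let $d(u)$ be
the distance from $u\in\R^n$ to $P$. For small $\varepsilon>0$ the set
\[
T=\{\,(u,t)\in\R^n\times\R : d(u)^2+t^2\le\varepsilon^2\,\}
\]
is a tubular neighborhood of $P$ in $\R^{n+1}\subseteq S^{n+1}$. Put
$Q=\partial T$ and $\Omega=S^{n+1}\setminus T^\circ$. Give $T$ and $\Omega$
the $\Spin^c$-structure of $S^{n+1}$, and $Q$ its structure as the boundary
of $T$.

\begin{lemma}
\label{ext-lemma}
If $\zeta\in K^0(Q)$ vanishes on $P\times\{\varepsilon\}$ and has index zero,
then $\zeta$ extends to $\Omega$.
\end{lemma}

\begin{proof}
The upper half $Q_+=Q\cap\{t\ge0\}$ deformation retracts onto
$P\times\{\varepsilon\}$, so $\zeta$ is pulled back from $Q/Q_+$. The
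quotient map $Q\to Q/Q_+$ extends to $\R^{n+1}\setminus T^\circ$ by vertical
projection:
\[
(u,t)\longmapsto
\begin{cases}
\bigl(u,-\sqrt{\varepsilon^2-d(u)^2}\,\bigr)
 &\text{if $t\le0$ and $d(u)\le\varepsilon$,}\\
\text{base point}&\text{if $t\ge0$ or $d(u)\ge\varepsilon$.}
\end{cases}
\]
This is continuous, because outside $T^\circ$ the two cases overlap only
where $d(u)=\varepsilon$, and there they agree. So $\zeta$ extends to a class
$\eta$ on the region between $Q$ and a large sphere $S^n$. That region is a
bordism, so $\eta|_{S^n}$ has index zero. By Lemma~\ref{sphere-lemma} it is a
multiple of $1$. It therefore extends over the ball in $S^{n+1}$ lying
outside $S^n$, and we glue this extension to $\eta$.
\end{proof}

\section{Removal of a Cell}

\begin{proposition}
\label{cell-prop}
Let $Y\subseteq A\subseteq X$ be finite complexes, where $X$ is obtained from
$A$ by attaching one cell. If $x\in\Kg_p(X,Y)$ and $\mu(x)$ maps to zero in
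$K_p(X,A)$, then $x$ lies in the image of $\Kg_p(A,Y)$.
\end{proposition}

\begin{proof}
Write $x=[M,\xi,\phi]$, and let $\chi\colon B^k\to X$ be the characteristic
map of the cell.

\smallskip\noindent\emph{Step 1: transversality.}
We may assume that $M^\circ$ contains a codimension zero submanifold
$P\times B^k$, with $P$ closed, such that
\begin{equation}
\label{straight-eqn}
\phi=\chi\circ\pr\ \text{ on }P\times B^k,\qquad
\phi\bigl(M\setminus(P\times B^k)\bigr)\subseteq A .
\end{equation}
Indeed, by a homotopy supported over the open cell, make $\phi$ smooth over
some open ball in the cell, and let $P$ be the inverse image of a regular
value in that ball. Since $M$ is compact, $\phi$ is a product projection over
a small closed ball $B$ about this value. Now compose $\phi$ with a map
$X\to X$, homotopic to the identity relative to $A$, that expands $B$ onto
the whole cell and sends the rest of $X$ into $A$.

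\smallskip\noindent\emph{Step 2: modification.}
Embed $M$ in $\R^n\times\R^k$, with $n\ge1$ and $n+k\equiv p\pmod2$, so that
$P\times B^k$ is embedded as the product of a submanifold $P\subseteq\R^n$
with $B^k$. To do so, extend some product embedding of $P\times B^k$ to a
smooth map $h$ on $M$. Take any embedding $j$ of $M$ in a Euclidean space,
and a smooth function $\lambda\ge0$ vanishing exactly on $P\times B^k$. Then
$(\lambda,\lambda j,h)$ is an embedding of the required kind, after adding a
zero coordinate if the parity is wrong.

The normal bundle $W$ of $M$ has even rank on each component. Give it a
$\Spin^c$-structure for which $(W\oplus\mathbf 1)\oplus TM$ has the standard
structure of $(\R^n\times\R)\times\R^k$. This is the usual two-out-of-three
principle. Namely, $W$ has some $\Spin^c$-structure, because $w_1(W)=0$ and
$w_2(W)=w_2(TM)$ \cite[Appendix D]{LM}. Two structures on the sum differ by
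orientations and a twist by a line bundle, and both can be corrected on the
summand $W$.

Identify the disk bundle of $W\oplus\mathbf 1$ with the $\varepsilon$-tube
about $M$ in $(\R^n\times\R)\times\R^k$. The two $\Spin^c$-structures on this
tube agree along $M$, and hence everywhere. So the sphere bundle
$\pi\colon Z\to M$ is a hypersurface with the induced $\Spin^c$-structure. In
the notation of Section~\ref{ext-sec},
\[
\pi^{-1}(P\times B^k)=Q\times B^k,
\]
and $\phi\pi$ satisfies \eqref{straight-eqn} with $Z$ and $Q$ in place of $M$
and $P$. Let $s\colon M\to Z$ be the section $t=\varepsilon$, and put
\[
\zeta=\beta\otimes\pi^*\xi-\pi^*s^*(\beta\otimes\pi^*\xi).
\]
Then $s^*\zeta=0$. By the modification relation and \eqref{pullback-eqn},
$x=[Z,\zeta,\phi\pi]$.

\smallskip\noindent\emph{Step 3: the index.}
The map $K_p(X,Y)\to K_p(X,A)$ is restriction to the open cell, whose inverse
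image in $Z$ is the interior of $Q\times B^k$. On $Q\times B^k$ the class
$\zeta$ is pulled back from $Q=Q\times\{0\}$. By
Theorem~\ref{dirac-thm}(ii), the image of $\mu(x)$ in
$K_p(X,A)\cong K_p(B^k,S^{k-1})$ is therefore
$\pm\pr_*\langle Q\times B^k,\zeta\rangle$. This image is zero by hypothesis,
so $\Index(Q,\zeta)=0$ by Lemma~\ref{disk-lemma}. Also $\zeta$ vanishes on
$s(P)=P\times\{\varepsilon\}$. By Lemma~\ref{ext-lemma}, $\zeta|_Q$ extends
to a class $\eta\in K^0(\Omega)$.

\smallskip\noindent\emph{Step 4: surgery.}
Form the manifold
\[
L=(Z\times[0,1])\ \cup_{Q\times B^k\times\{1\}}\ (\Omega\times B^k).
\]
Both pieces induce on $Q\times B^k$, up to an overall sign, its
$\Spin^c$-structure as a hypersurface in $\R^{n+1}\times\R^k$. So the
structure of $Z\times[0,1]$ extends to $L$. The classes $\zeta$ and $\eta$
glue to a class on $L$. The maps $\phi\pi$ on the first piece and
$\chi\circ\pr$ on the second glue to a map $\Phi\colon L\to X$. The boundary
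of $L$ consists of $Z\times\{0\}$, the part $\partial Z\times[0,1]$, which
maps into $Y$, and
\[
Z'=\bigl(Z\setminus(Q\times B^k)^\circ\bigr)\ \cup\ (\Omega\times S^{k-1}).
\]
Thus $x$ is represented by a cycle on $-Z'$, and $\Phi(Z')\subseteq A$.
\end{proof}

The case $k=0$ is included in this argument, with $B^0$ a point and $S^{-1}$
empty.

\section{Proof of the Main Theorem}
\label{proof-sec}

\subsection{Proof of (a)}

Suppose first that $X$ is obtained from $A$ by attaching one cell
$\chi\colon B^k\to X$. We use the exact sequence
\[
K_{p+1}(X,A)\xrightarrow{\ \partial\ }K_p(A,Y)\xrightarrow{\ i_*\ }K_p(X,Y)
\longrightarrow K_p(X,A).
\]
Since $\mu(x)=i_*a$ maps to zero in $K_p(X,A)$, Proposition~\ref{cell-prop}
gives $y_0\in\Kg_p(A,Y)$ with $i_*y_0=x$. Then $a-\mu(y_0)$ lies in the
kernel of $i_*$, which is the image of $\partial$.

If $k\equiv p\pmod 2$, this image is zero by Lemma~\ref{disk-lemma}, and we
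take $y=y_0$. Otherwise the same lemma shows that the image is generated by
\[
\partial\mu[B^k,1,\chi]=\mu(\sigma),\qquad\text{where}\quad
\sigma=[S^{k-1},1,\chi]\in\Kg_p(A,Y).
\]
So $a=\mu(y_0+m\sigma)$ for some integer $m$. The bordism $(B^k,1,\chi)$
shows that $i_*\sigma=0$, and we take $y=y_0+m\sigma$.

In general, choose subcomplexes
$A=X_0\subseteq X_1\subseteq\dots\subseteq X_r=X$, each obtained from the
previous one by attaching a cell, and let $a_l$ be the image of $a$ in
$K_p(X_l,Y)$. Starting from $x_r=x$, the case just proved gives successively
elements $x_l\in\Kg_p(X_l,Y)$ that map to $x_{l+1}$ and satisfy
$\mu(x_l)=a_l$. Take $y=x_0$. \qed

\subsection{Proof of (b)}

If $Y$ is empty, then $K_*(CX)\cong K_*(\pt)$ is generated by the class of a
point, so (b) holds. By \eqref{cone-eqn}, it follows that
$\mu\colon\Kg_*(X)\to K_*(X)$ is surjective for every finite complex $X$.

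Now suppose that $Y$ contains a point $*$. Then $K_*(Y)\to K_*(CX)$ is
surjective, so $\partial\colon K_p(CX,Y)\to K_{p-1}(Y)$ is injective. Let
$b\in K_p(CX,Y)$. By the previous paragraph, applied to $Y$, we can write
$\partial b=\mu[M,\xi,\phi]$ with $M$ closed. The image of $\partial b$ in
$K_*(CX)\cong\Z$ is $\Index(M,\xi)$, and it is zero by exactness. Hence
$\mu[M,\xi,c]=0$, where $c\colon M\to Y$ is the constant map with value $*$.

Choose a homotopy $H\colon M\times[0,1]\to CX$ from $c$ to $\phi$, and give
$M\times[0,1]$ the $\Spin^c$-structure that induces the given one on
$M\times\{1\}$. Then $(M\times[0,1],\xi,H)$ is a cycle for $(CX,Y)$, and
\[
\partial\mu[M\times[0,1],\xi,H]=\mu[M,\xi,\phi]-\mu[M,\xi,c]=\partial b .
\]
Since $\partial$ is injective, $b=\mu[M\times[0,1],\xi,H]$. This proves (b),
and with it Theorem~\ref{main-theorem}. \qed

\end{document}
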